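\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rnk}{\mathbb{R}^{n+k}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\begin{document}

\begin{center}
  \Large
  \textbf{Submanifolds, Weighted Isoperimetric Inequalities\\
  and the Neumann Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\small
\noindent\textbf{Abstract:} We give a short proof of Castillon's sharp weighted
isoperimetric and Sobolev inequalities for submanifolds of Euclidean space, in
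every dimension and codimension. It uses one linear Neumann problem, the second
derivative test and the area formula. Optimal transportation, nonsmooth convex
functions and integration on the normal bundle are not needed.

\vspace{4mm}
\noindent\textbf{R\'esum\'e :} Nous donnons une preuve courte des in\'egalit\'es
optimales \`a poids de Castillon pour les sous-vari\'et\'es euclidiennes, en toute
dimension et codimension. Elle n'utilise qu'un probl\`eme de Neumann lin\'eaire,
la positivit\'e de la hessienne en un minimum et la formule de l'aire.

\vspace{4mm}
\noindent\textbf{Mathematics Subject Classifications (2020):} 53C42, 53A07, 35J25.

\vspace{4mm}
\noindent\textbf{Key words:} weighted isoperimetric inequality, submanifold,
Neumann problem, Aleksandrov--Bakelman--Pucci method.

\vspace{8mm}
\normalsize

\section*{Introduction}

Among the domains of $\Rn$ with a given volume, balls have the smallest boundary:
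writing $\omega_n$ for the volume of the unit ball, one has
$n\omega_n^{1/n}\Vol(\Omega)^{(n-1)/n}\le\vol(\partial\Omega)$. For a domain in a
submanifold $M^n$ of $\Rnk$ with mean curvature vector $H$, the work of
W.K.~Allard and of J.H.~Michael and L.M.~Simon (cf.\ \cite{Allard},
\cite{Michael-Simon}) gives
$$
C_n\Vol(\Omega)^\frac{n-1}{n}\le\vol(\partial\Omega)+n\int_\Omega|H|\,dv_M
$$
with some $C_n>0$, and the best constant is expected to be the Euclidean one.

P.~Castillon obtained the Euclidean constant for all $n$ and $k$, at the price of
weighting the volume by a power of the Jacobian of an orthogonal projection
(cf.\ \cite{Castillon}). He projects a measure from $M$ to an $n$-plane and then,
as in \cite{CNV}, transports it optimally to a ball. The potential of the
transport is only convex. Besides Brenier's theorem, his proof therefore needs
Aleksandrov's second derivatives, McCann's almost everywhere Monge--Amp\`ere
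equation, and a study of the distributional Laplacian of a convex function
restricted to $M$.

Since the weight is at most $1$, Castillon's theorem also follows from the sharp
unweighted inequality whenever the latter is known. S.~Brendle proved it for
$k\le2$ (cf.\ \cite{Brendle}, and \cite{Brendle-Eichmair} for a transport
approach), by extending X.~Cabr\'e's proof of the Euclidean inequality by the
Aleksandrov--Bakelman--Pucci (ABP) method (cf.\ \cite{Cabre}). He solves a Neumann
problem on $M$, builds from it a map on the normal bundle, computes its Jacobian
with the second fundamental form, and integrates over thin annuli in the fibres.
With a finer estimate in the fibres, B.-X.~Han and Z.-F.~Xu reached $k\le4$
(cf.\ \cite{Han-Xu}; see also \cite{Surfaces} for surfaces in any codimension).
As far as we know, the general case is open.

A third route is to push the metric tensor forward to the $n$-plane, as is done
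for anisotropic stress tensors in \cite{DePhilippis-Pigati} and
\cite{Firester-Tsiamis}, and to apply D.~Serre's determinant inequality for
positive tensors. This moves the difficulty into that inequality, which was proved
by transport in \cite{Serre} and, for smooth positive definite tensors, by the ABP
method in \cite{Pham}. One must then also handle a tensor which is only a measure,
and add up the sheets of the projection.

The purpose of this note is to show that Castillon's theorem can be proved
directly, with hardly more work than Cabr\'e's proof requires in $\Rn$. The scheme
(solve a Neumann problem, touch the solution from below by linear functions, compare
determinant and trace) is Cabr\'e's. Its use on a submanifold, with the operator
$\div(u\nabla\,\cdot\,)$ and the curvature placed in the source term, is Brendle's.
We add two observations. First, if only the linear functions of the $n$-plane are
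used, then away from the critical set of the projection the slope is a smooth
function of the contact point, and its Jacobian produces exactly Castillon's
weight. Second, if the equation is replaced by a strict inequality, no contact
occurs on the critical set.

The first section states the two textbook facts on which the proof rests. The
second contains the whole argument, in the form of an inequality for an arbitrary
smooth map to $\Rn$. In the third we take this map to be the projection and obtain
the main theorem of \cite{Castillon} (cf.\ theorem \ref{thm-main}):

\begin{thm*}[Castillon]
  Let $M^n$, $n\ge2$, be isometrically immersed in $\Rnk$. Given a linear $n$-plane
  $E$, write $J_E=|\det dp|$, where $p:M\to E$ is the orthogonal projection. Then
  $$
  n\omega_n^\frac1n\Bigl(\int_\Omega J_E^\frac1{n-1}dv_M\Bigr)^\frac{n-1}{n}
  \le\vol(\partial\Omega)+n\int_\Omega|H|\,dv_M
  $$
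  for every regular domain $\Omega\subset M$, and
  $$
  n\omega_n^\frac1n\Bigl(\int_MJ_E^\frac1{n-1}|u|^\frac n{n-1}dv_M\Bigr)^\frac{n-1}{n}
  \le\int_M\bigl(|\nabla u|+n|H||u|\bigr)dv_M
  $$
  for every $u\in C_c^\infty(M)$. The constant is optimal in both inequalities.
\end{thm*}

In the fourth section, another choice of the map gives the version of this theorem
for warped products.

\section{Preliminaries}

\subsubsection*{Notation}
Throughout, $n\ge2$ and $M$ is an $n$-dimensional Riemannian manifold without
boundary. A regular domain is a compact $n$-dimensional submanifold with smooth
boundary. It may be disconnected and its boundary may be empty. We write $\nu$ for
the outward unit normal, $D^2$ for the Hessian and $\Delta=\tr D^2$. Determinants
are computed in orthonormal bases, integrals are taken for the Riemannian measures,
and operators act on vector valued maps component by component.

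As in \cite{Castillon}, $H$ is the trace of the second fundamental form divided by
$n$, so that an isometric immersion $i:M\to\Rnk$ satisfies $\Delta i=nH$.

\subsubsection*{The Neumann problem}
Let $\Omega$ be a compact connected Riemannian manifold with smooth, possibly
empty, boundary. Let $a>0$ and $g$ be smooth on $\Omega$, and let $b$ be smooth on
$\partial\Omega$. If $\int_\Omega g=\int_{\partial\Omega}ab$, there is a function
$\varphi$, smooth up to the boundary, such that
\begin{equation}
  \div(a\nabla\varphi)=g\ \mbox{ in }\Omega,\qquad
  \partial_\nu\varphi=b\ \mbox{ on }\partial\Omega.
  \label{eqn-neumann}
\end{equation}
This is standard linear theory (cf.\ \cite{Taylor}, chapter 5, \S7 for $a=1$; the
general case follows by solving $\Delta\varphi=g/a$, $\partial_\nu\varphi=b$ on
$\Omega\times S^1$ with the metric $ds_\Omega^2+a^2d\theta^2$, and averaging in
$\theta$).

\subsubsection*{The area formula}
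If $\Phi$ is a smooth map from an $n$-dimensional Riemannian manifold to $\Rn$ and
$A$ is a Borel set, then
$\int_A|\det d\Phi|=\int_{\Rn}\#\bigl(A\cap\Phi^{-1}(\xi)\bigr)d\xi$
(cf.\ \cite{Evans-Gariepy}, \S3.3, applied in charts). In particular,
\begin{equation}
  \omega_n\le\int_A|\det d\Phi|\qquad
  \mbox{if $\Phi(A)$ contains the open unit ball.}
  \label{eqn-area}
\end{equation}

\section{An inequality for maps to the Euclidean space}

\begin{prop}\label{prop-map}
  Let $\Omega$ be a compact $n$-dimensional Riemannian manifold with smooth,
  possibly empty, boundary. Let $p=(p_1,\dots,p_n):\Omega\to\Rn$ be a smooth map
  and $J=|\det dp|$. Let $a$ and $b$ be smooth positive functions on $\Omega$ and
  $\partial\Omega$ respectively, with $|\partial_\nu p|\le b$, and put
  $L=\div(a\nabla\,\cdot\,)$. Then
  $$
  n\omega_n^\frac1n\Bigl(\int_\Omega(a^nJ)^\frac1{n-1}\Bigr)^\frac{n-1}{n}
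  \le\int_{\partial\Omega}ab+\int_\Omega|Lp|.
  $$
\end{prop}

\begin{proof}
  Put $f=(a^nJ)^\frac1{n-1}$, so that $(f/a)^n=Jf$. Let $I=\int_\Omega f$, and let
  $R$ be the right-hand side of the inequality. Since $t\mapsto t^\frac{n-1}{n}$ is
  subadditive, we may assume that $\Omega$ is connected. We may also assume $I>0$.

  Fix $\lambda>R/(nI)$. The continuous function $n\lambda f-|Lp|$ has integral
  greater than $\int_{\partial\Omega}ab$. Approximating it from below by a smooth
  function and subtracting a positive constant, we find a smooth
  $g<n\lambda f-|Lp|$ with $\int_\Omega g=\int_{\partial\Omega}ab$. A solution
  $\varphi$ of \eqref{eqn-neumann} then satisfies
  $$
  L\varphi+|Lp|<n\lambda f\ \mbox{ in }\Omega,\qquad
  \partial_\nu\varphi=b\ \mbox{ on }\partial\Omega.
  $$
  On the open set $U$ of interior points where $J>0$, the forms $dp_1,\dots,dp_n$
  are a basis of the cotangent space. Hence the identity
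  $$
  d\varphi=\sum_{j=1}^n\Phi_j\,dp_j
  $$
  defines a smooth map $\Phi:U\to\Rn$. We claim that the image under $\Phi$ of
  $$
  A=\bigl\{x\in U\ :\ |\det d\Phi(x)|\le\lambda^nf(x)\bigr\}
  $$
  contains the open unit ball.

  Let $|\xi|<1$, and let $x$ be a point where $\psi=\varphi-\langle\xi,p\rangle$
  attains its minimum on $\Omega$. On the boundary we have
  $\partial_\nu\psi\ge(1-|\xi|)b>0$, so $x$ is an interior point. Thus $d\psi(x)=0$
  and $Q=D^2\psi(x)$ is nonnegative. As the gradient of $\psi$ vanishes at $x$, we
  have at this point
  \begin{equation}
    0\le a\tr Q=L\psi\le L\varphi+|Lp|<n\lambda f.
    \label{eqn-trace}
  \end{equation}
  In particular $f(x)>0$, that is, $x\in U$. Near $x$ we can therefore write
  $d\psi=\sum_j(\Phi_j-\xi_j)\,dp_j$. Evaluating this identity at $x$ gives
  $\Phi(x)=\xi$. Differentiating it at $x$, where the coefficients $\Phi_j-\xi_j$
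  vanish, gives $Q=\sum_jd\Phi_j\otimes dp_j$, or in matrix form $Q=(d\Phi)^T\,dp$.
  By the arithmetic-geometric mean inequality and \eqref{eqn-trace}, at $x$,
  $$
  J\,|\det d\Phi|=\det Q\le\Bigl(\frac{\tr Q}{n}\Bigr)^n
  \le\Bigl(\frac{\lambda f}{a}\Bigr)^n=\lambda^nJf.
  $$
  Dividing by $J(x)>0$ shows that $x\in A$, which proves the claim.

  Now \eqref{eqn-area} gives $\omega_n\le\int_A|\det d\Phi|\le\lambda^nI$. Letting
  $\lambda$ decrease to $R/(nI)$, we obtain $n^n\omega_nI^{n-1}\le R^n$.
\end{proof}

\begin{rem}
  For a domain of $\Rn$, with $p$ the identity and $a=b=1$, we have
  $\Phi=\nabla\varphi$ and the argument reduces to that of \cite{Cabre}. In general
  $p$ need not be injective, and its critical set may have positive measure. The
  strict inequality in \eqref{eqn-trace} is all that is needed to deal with this
  set.
\end{rem}

\section{Inequalities for Euclidean submanifolds}

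Let $i:M^n\to\Rnk$ be an isometric immersion, $E$ a linear $n$-plane which we
identify isometrically with $\Rn$, and $P:\Rnk\to E$ the orthogonal projection. We
put $p=P\circ i$ and $J_E=|\det dp|$, and we regard tangent vectors to $M$ as
vectors of $\Rnk$.

\subsubsection*{The sharp weighted inequalities}

\begin{thm}[\cite{Castillon}, theorem 3.1]\label{thm-main}
  Every regular domain $\Omega\subset M$ satisfies
  \begin{equation}
    n\omega_n^\frac1n\Bigl(\int_\Omega J_E^\frac1{n-1}\Bigr)^\frac{n-1}{n}
    \le\vol(\partial\Omega)+n\int_\Omega|H|,
    \label{eqn-isop}
  \end{equation}
  and every $u\in C_c^\infty(M)$ satisfies
  \begin{equation}
    n\omega_n^\frac1n\Bigl(\int_MJ_E^\frac1{n-1}|u|^\frac n{n-1}\Bigr)^\frac{n-1}{n}
    \le\int_M\bigl(|\nabla u|+n|H||u|\bigr).
    \label{eqn-sob}
  \end{equation}
  The constant $n\omega_n^{1/n}$ is optimal in both inequalities, and balls of
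  $M=E$ give equality in \eqref{eqn-isop}.
\end{thm}

\begin{proof}
  Let $a$ be smooth and positive on a regular domain $\Omega$. Since $\Delta i=nH$,
  we have
  $$
  \div(a\nabla p)=P(\nabla a+naH),\qquad|\partial_\nu p|=|P\nu|\le1.
  $$
  As $P$ does not increase lengths, proposition \ref{prop-map} with $b=1$ gives
  \begin{equation}
    n\omega_n^\frac1n\Bigl(\int_\Omega J_E^\frac1{n-1}a^\frac n{n-1}\Bigr)^\frac{n-1}{n}
    \le\int_{\partial\Omega}a+\int_\Omega\bigl(|\nabla a|+n|H|a\bigr).
    \label{eqn-both}
  \end{equation}
  For $a=1$ this is \eqref{eqn-isop}.

  Given $u\in C_c^\infty(M)$, fix a regular domain $\Omega$ whose interior contains
  the support of $u$ (a regular superlevel set of a cutoff function), and take
  $a=\sqrt{u^2+\varepsilon^2}$. Then $|\nabla a|\le|\nabla u|$,
  $|u|\le a\le|u|+\varepsilon$, and $a=\varepsilon$ on $\partial\Omega$. Letting
  $\varepsilon\to0$ in \eqref{eqn-both} gives \eqref{eqn-sob}.

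  Finally let $M=E$, so that $J_E=1$ and $H=0$. For a ball of radius $r$, both sides
  of \eqref{eqn-isop} equal $n\omega_nr^{n-1}$. If $u$ is radial and nonincreasing,
  equal to $1$ on the unit ball and to $0$ outside the ball of radius $1+\delta$,
  the left-hand side of \eqref{eqn-sob} is at least $n\omega_n$ and the right-hand
  side is at most $n\omega_n(1+\delta)^{n-1}$. So neither constant can be increased.
\end{proof}

\begin{rem}
  The smoothness of $\partial\Omega$ is no restriction. Applying \eqref{eqn-sob} to
  the usual smooth approximations of a characteristic function extends
  \eqref{eqn-isop} to all relatively compact sets of finite perimeter.
\end{rem}

\subsubsection*{The unweighted inequality}
Let $\alpha_{n,k}$ be the mean value of $J_E(x)^{1/n}$ as $E$ ranges over the
Grassmannian of $n$-planes, with its invariant probability measure. By invariance
it depends only on $n$ and $k$.

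\begin{cor}[\cite{Castillon}, theorem 3.2]
  Inequalities \eqref{eqn-isop} and \eqref{eqn-sob} hold with $J_E$ replaced by $1$
  and $n\omega_n^{1/n}$ replaced by $n\omega_n^{1/n}\alpha_{n,k}$.
\end{cor}

\begin{proof}
  Let $\mu$ be the measure $\chi_\Omega\,dv_M$ or $|u|^\frac n{n-1}dv_M$, which we
  may assume nonzero, and let $R$ be the right-hand side of the corresponding
  inequality. By H\"older's inequality and theorem \ref{thm-main},
  $$
  n\omega_n^\frac1n\int_MJ_E^\frac1n\,d\mu
  \le n\omega_n^\frac1n\Bigl(\int_MJ_E^\frac1{n-1}d\mu\Bigr)^\frac{n-1}{n}\mu(M)^\frac1n
  \le R\,\mu(M)^\frac1n.
  $$
  The mean value in $E$ of the left-hand side is
  $n\omega_n^{1/n}\alpha_{n,k}\,\mu(M)$, and we divide by $\mu(M)^{1/n}$.
\end{proof}

\section{Submanifolds of warped products}

Let $M^n$ be isometrically immersed in $\R\times\Rnk$ with the metric
$dt^2+w(t)^2dy^2$, where $w$ is smooth and positive. We also write $w$ for the
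induced function on $M$. Choose the Euclidean coordinates $y_j$ so that the first
$n$ axes span $E$, and put $K_j=\partial/\partial y_j$. Now $J_E(x)$ denotes the
absolute value of the determinant of the orthogonal projection from $T_xM$ to the
span of $K_1,\dots,K_n$.

\begin{thm}[\cite{Castillon}, theorem 4.2]
  Every regular domain $\Omega\subset M$ satisfies
  $$
  n\omega_n^\frac1n\Bigl(\int_\Omega(w^nJ_E)^\frac1{n-1}\Bigr)^\frac{n-1}{n}
  \le\int_{\partial\Omega}w+n\int_\Omega w|H|,
  $$
  and every $u\in C_c^\infty(M)$ satisfies
  $$
  n\omega_n^\frac1n\Bigl(\int_M(w^nJ_E)^\frac1{n-1}|u|^\frac n{n-1}\Bigr)^\frac{n-1}{n}
  \le\int_Mw\bigl(|\nabla u|+n|H||u|\bigr).
  $$
\end{thm}

\begin{proof}
  Let $p$ be the restriction of $(y_1,\dots,y_n)$ to $M$. The tangential part of
  $K_j$ is $w^2\nabla p_j$, and since $K_j$ is a Killing field,
  $\div(w^2\nabla p_j)=n\langle H,K_j\rangle$. For $v$ smooth and positive on
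  $\Omega$ we thus have
  $\div(vw^2\nabla p_j)=\langle\nabla v+nvH,K_j\rangle$. The fields $K_j/w$ are
  orthonormal, so
  $$
  |\div(vw^2\nabla p)|\le w\bigl(|\nabla v|+n|H|v\bigr),\qquad
  |\partial_\nu p|\le\frac1w,\qquad|\det dp|=\frac{J_E}{w^n}.
  $$
  Proposition \ref{prop-map} with $a=vw^2$ and $b=1/w$ gives
  $$
  n\omega_n^\frac1n\Bigl(\int_\Omega(w^nJ_E)^\frac1{n-1}v^\frac n{n-1}\Bigr)^\frac{n-1}{n}
  \le\int_{\partial\Omega}wv+\int_\Omega w\bigl(|\nabla v|+n|H|v\bigr).
  $$
  We conclude as in theorem \ref{thm-main}, taking $v=1$ and then
  $v=\sqrt{u^2+\varepsilon^2}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Allard} W.K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. 95 (1972), 417--491.

\bibitem{Brendle} S. Brendle, \emph{The isoperimetric inequality for a minimal
submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

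\bibitem{Brendle-Eichmair} S. Brendle, M. Eichmair, \emph{Proof of the
Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew. Math.
804 (2023), 1--10.

\bibitem{Cabre} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry:
symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008),
425--457. See also his survey arXiv:1507.04563.

\bibitem{Castillon} P. Castillon, \emph{Submanifolds, isoperimetric inequalities
and optimal transportation}, J. Funct. Anal. 259 (2010), 79--103. Theorem numbers
refer to arXiv:0908.2711.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, \emph{A
mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg
inequalities}, Adv. Math. 182 (2004), 307--332.

\bibitem{DePhilippis-Pigati} G. De Philippis, A. Pigati, \emph{Michael--Simon
inequality for anisotropic energies close to the area via multilinear Kakeya-type
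bounds}, arXiv:2601.10647.

\bibitem{Evans-Gariepy} L.C. Evans, R.F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{Firester-Tsiamis} B. Firester, R. Tsiamis, \emph{The anisotropic
Michael--Simon inequality}, arXiv:2608.31164.

\bibitem{Han-Xu} B.-X. Han, Z.-F. Xu, \emph{Optimal transport and the ABP method in
higher codimension}, arXiv:2608.27248.

\bibitem{Michael-Simon} J.H. Michael, L.M. Simon, \emph{Sobolev and mean-value
inequalities on generalized submanifolds of $\Rn$}, Comm. Pure Appl. Math. 26
(1973), 361--379.

\bibitem{Pham} D. Pham, \emph{Some geometric inequalities by the ABP method},
arXiv:2305.05819.

\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid
dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Taylor} M.E. Taylor, \emph{Partial differential equations I. Basic
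theory}, second edition, Springer, 2011.

\bibitem{Surfaces} \emph{The sharp isoperimetric inequality for minimal surfaces in
arbitrary codimension}, preprint, arXiv:2612.22244.

\end{thebibliography}

\end{document}
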